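# One #2SAT Call and a Power of Two Capture GapP: Is the Second Call Needed at All?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannach, Demaine, Gomez, and Hecher (LICS 2025) expressed every GapP function as the difference of *two* #2SAT counts. They conjectured that, for monotone formulas, the first count cannot be replaced by a polynomial-time computable number. We refute this conjecture. For every $f\in\mathrm{GapP}$, a logspace machine maps an input $x$ to *one* monotone 2CNF with exactly $2^k+f(x)$ models, and it also outputs $k$.

Starting from #SAT, the reduction runs in linear time, uses each variable a bounded number of times, and increases treewidth by only an additive constant. The answer is obtained by deleting the leading bit of the oracle's reply. One call also suffices for implication formulas, for monotone bipartite formulas, and for the dual fragments of #2DNF. As a consequence, it is PP-complete under many-one reductions to decide whether a monotone 2CNF with $N$ variables has at least $2^{N/2}$ models.

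## 1 Introduction

The problem #SAT asks for the number $\#(\varphi)$ of models of a formula $\varphi$ in conjunctive normal form (a CNF). For a counting problem $A$, let $[A]^{\log}$ consist of the functions $x\mapsto A(R(x))$ with $R$ computable in logspace. Then $\#\mathrm P=[\#\mathrm{SAT}]^{\log}$.

The class GapP of differences of two #P functions needs only a little more. Let $[A-2^k]^{\log}$ consist of the functions $x\mapsto A(R(x))-2^{k(x)}$, where $R(x)$ and the unary number $k(x)$ are computable in logspace. A normal form of Fenner, Fortnow, and Kurtz [8] gives:

**Observation 1.** $\mathrm{GapP}=[\#\mathrm{SAT}-2^k]^{\log}$.

Two literals per clause already make counting #P-hard under Turing reductions [18]. However, satisfiability of 2CNFs and of 2DNFs is in NL, so some postprocessing is unavoidable:

**Observation 2.** Unless $\mathrm{NL}=\mathrm{NP}$, #SAT lies neither in $[\#2\mathrm{SAT}]^{\log}$ nor in $[\#2\mathrm{DNF}]^{\log}$.

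**How much has to happen after the oracle call?** Earlier single-call reductions to #2SAT compute remainders or split the answer into blocks of digits [3, 5, 11]. Bannach, Demaine, Gomez, and Hecher [3] showed that a plain subtraction suffices if there are two calls:
$$\mathrm{GapP}=[\#2\mathrm{SAT}-\#2\mathrm{SAT}]^{\log}=[\#2\mathrm{DNF}-\#2\mathrm{DNF}]^{\log}.$$
Their result holds even for monotone formulas, and they later simplified the reduction [4]. In both versions, the unwanted models of one formula cancel against those of a symmetric second formula. They expected this symmetry to be necessary and conjectured
$$[\mathrm{FP}-\#\mathrm{MON2SAT}]^{\log}\subsetneq[\#\mathrm{MON2SAT}-\#\mathrm{MON2SAT}]^{\log}.$$
We show that the surplus can instead be made a known power of two. Thus Observation 1 holds for monotone 2CNFs.

### 1.1 Contribution I: Reducing #SAT to One Call of #2SAT

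We write $[A-\mathrm{FL}]^{\log}$ when the subtracted offset may be any logspace-computable integer.

**Theorem 3.**
1. $\#\mathrm{SAT}\in[\#\mathrm{MON2SAT}-2^k]^{\log}$.
2. $\#\mathrm{SAT}\in[\#\mathrm{MON2DNF}-\mathrm{FL}]^{\log}$.

Our reductions handle signed counts as well. Identify an assignment $\beta$ with its set of true variables. For $S\subseteq\operatorname{vars}(\varphi)$, put
$$\#_S(\varphi)=\sum_{\beta\models\varphi}(-1)^{|\beta\cap S|}.$$
Below, $\Delta$ is an absolute constant, and tw and itw denote primal and incidence treewidth. A formula is *cubic* if no variable occurs more than three times, and *bipartite* if its primal graph is.

**Lemma 4 (Main Lemma).** Given a CNF $\varphi$, a set $S\subseteq\operatorname{vars}(\varphi)$, and a tree decomposition of width $w$ of the incidence graph of $\varphi$, one can compute a 2CNF $\psi$ and a number $k$ such that
$$\#(\psi)=2^k+\#_S(\varphi),\qquad |\psi|+k=O(|\varphi|),\qquad \max\{\operatorname{tw}(\psi),\operatorname{itw}(\psi)\}\le\max\{w+7,\Delta\}.$$
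This can be done either in linear time or in logspace, and $\psi$ can be taken from either of these fragments:

- **(A)** monotone formulas in which each variable occurs at most $\Delta$ times;
- **(B)** cubic bipartite formulas with clauses of the forms $a\vee b$ and $a\to b$.

The decomposition is needed only for the width bound. Since $\operatorname{itw}(\varphi)\le\operatorname{tw}(\varphi)+1$, the overhead is additive for primal treewidth too. A second construction reaches further fragments.

**Lemma 5.** From the same input, one can compute in logspace $\psi$ and $k$ with $\#(\psi)=2^k+\#_S(\varphi)$, where $\psi$ lies in any one of these fragments:

- **(C)** implication formulas, with $|\psi|=O(|\varphi|^2)$ and $\operatorname{tw}(\psi),\operatorname{itw}(\psi)\le\max\{w+9,\Delta\}$;
- **(D)** cubic bipartite implication formulas, with $|\psi|=O(|\varphi|^2)$;
- **(E)** monotone bipartite formulas.

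The table compares these results with the main lemma of [3].

| | Clauses | Graph | Calls | Size | Incidence treewidth |
|---|---|---|---|---|---|
| [3] | monotone | | 2 | linear | $w+14$ |
| [3] | implications | cubic, bipartite | 2 | linear | $3w+14$ |
| (A) | monotone | bounded degree | **1** | linear | $\max\{w+7,\Delta\}$ |
| (B) | both kinds | cubic, bipartite | **1** | linear | $\max\{w+7,\Delta\}$ |
| (C) | implications | | **1** | quadratic | $\max\{w+9,\Delta\}$ |
| (D) | implications | cubic, bipartite | **1** | quadratic | |
| (E) | monotone | bipartite | **1** | polynomial | |

We do not improve every parameter of [3]. For pure implication formulas, saving a call costs quadratic size. We do not treat bandwidth, and our constant $\Delta$ is very large.

### 1.2 Contribution II: A One-Call Characterization of GapP

The *dual* of a fragment consists of the 2DNFs obtained by negating its formulas and then flipping the sign of every variable. Monotone 2CNFs thus become monotone 2DNFs.

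**Theorem 6 (Characterization of GapP).** Let $A$ be model counting for any of the fragments (A)–(E), without the size and width bounds. Let $\bar A$ be model counting for its dual. Then
$$\mathrm{GapP}=[A-2^k]^{\log}=[2^k-A]^{\log}=[\bar A-\mathrm{FL}]^{\log}=[\mathrm{FL}-\bar A]^{\log}.$$
For $\bar A$, the offset is a difference of two powers of two.

**Corollary 7.** $[\mathrm{FP}-\#\mathrm{MON2SAT}]^{\log}=\mathrm{GapP}$. In particular, the conjecture of [3] is false.

The single-call simulations of GapP in [3] use $\mathrm{TC}^0$ postprocessing for monotone formulas and $\mathrm{AC}^0$ postprocessing for implications. Theorem 6 replaces both by one subtraction of a number known before the call. By Observation 2, this subtraction cannot be dropped unless $\mathrm{NL}=\mathrm{NP}$. The second power of two on the DNF side is also needed:

**Proposition 8.** If #SAT lies in $[\#2\mathrm{DNF}-2^k]^{\log}$ or in $[2^k-\#2\mathrm{DNF}]^{\log}$, then $\mathrm P=\mathrm{NP}$.

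### 1.3 Contribution III: Threshold Problems for 2CNFs

Bailey, Dalmau, and Kolaitis [2] proved that it is PP-complete to decide whether a 3CNF with $N$ variables has at least $2^{N/2}$ models. Subtracting an offset preserves order, which taking a remainder does not. This lets us extend their theorem to 2CNFs.

**Theorem 9.** For each fragment (A)–(E), given $\psi$ and a unary $k$, deciding $\#(\psi)\ge2^k$ is PP-complete and deciding $\#(\psi)=2^k$ is $\mathrm{C_{=}P}$-complete, under logspace many-one reductions. For fragment (A), this remains true with the fixed threshold $2^{N/2}$, where $N=|\operatorname{vars}(\psi)|$.

### 1.4 Structure of the Paper

Section 2 sketches the techniques and Section 3 fixes notation. Sections 4 and 5 give the two reductions of Contribution I. Sections 6 and 7 prove Contributions II and III. Section 8 discusses related work and Section 9 lists open problems. The appendix contains the arguments about tree decompositions.

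## 2 Overview of Used Techniques

Models of a monotone 2CNF correspond to independent sets of a graph. A graph gadget cannot contribute a negative number. We show, however, that it can contribute *any* small integer table on top of a large product table. We call the product table the *background* and the small table the *signal*. Backgrounds alone are easy to sum, and signals alone can encode #SAT.

**Keeping background and signal apart.** Multiplying $m$ gadgets produces $2^m$ terms, and all but two of them mix backgrounds with signals. To remove the mixed terms, we arrange the gadgets in a cycle and let consecutive gadgets share two extra vertices, called a *wire*. On each wire, the background of either neighbor is orthogonal to the signal of the other. Every mixed term therefore vanishes.

For products of matrices, adding an orthogonal positive part is an idea of Turakainen [16]. We need to realize it with unweighted graphs and without rescaling. The two signals must have inner product exactly $1$, and the background must sum to a power of two.

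**Why bipartite formulas are treated separately.** The gadgets above contain cliques. For Lemma 5 we instead start from a difference of two bipartite counts. We then write the *non-independent* sets of the second graph as a disjoint union of families of independent sets. This turns the difference into a sum, which one formula can express.

## 3 Preliminaries

### 3.1 Formulas and Graphs

The size $|\varphi|$ is the number of literal occurrences. We assume that an input CNF has at least two clauses and no empty clause. Unit clauses on fresh variables ensure the former, and a formula with an empty clause can be replaced by $z\wedge\neg z$. Linear time refers to the word RAM.

The *primal graph* of a formula joins variables that share a clause. The *incidence graph* $I_\varphi$ joins each clause to its variables. For a 2CNF $\psi$ we have $\operatorname{itw}(\psi)\le\max\{\operatorname{tw}(\psi),2\}$, because each clause can be given its own leaf bag. It therefore suffices to bound $\operatorname{tw}(\psi)$.

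Let $Z(G)$ be the number of independent sets of a graph $G$, including the empty set. If $G$ has no isolated vertex, the models of
$$\psi_G=\bigwedge_{uv\in E(G)}(u\vee v)$$
are the complements of the independent sets. Hence $\#(\psi_G)=Z(G)$.

### 3.2 Counting Classes

We use the following standard facts [8, 17]. Every #P function reduces to #SAT by a count-preserving logspace map. The class GapP contains FP and #P and is closed under subtraction and multiplication. The classes PP and $\mathrm{C_{=}P}$ consist of the languages $\{x:f(x)\ge0\}$ and $\{x:f(x)=0\}$, respectively, for $f\in\mathrm{GapP}$.

### 3.3 Networks and Layouts

A *network* $\mathcal N$ is a sequence $g_1,\dots,g_m$ of $m\ge2$ *constraints*. Each is a function $\{0,1\}^2\to\{-1,0,1\}$ applied to two distinct Boolean variables. The value $\operatorname{val}(\mathcal N)$ is the sum of $\prod_jg_j$ over all assignments to the variables that occur.

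A *layout* of $\mathcal N$ is a full binary tree whose leaves, from left to right, are $1,\dots,m$. For a variable $v$, let $T_v$ be the smallest subtree containing all leaves $j$ such that $g_j$ involves $v$. The bags $\{v:t\in T_v\}$ form a tree decomposition of the graph that joins the two variables of each constraint. The *width* of the layout is the width of this decomposition.

## 4 Ingredients of the Main Lemma

We begin with a normal form, proved in Appendix A.1. It combines the inclusion–exclusion encoding of [3] with a degree reduction in the style of Markov and Shi [13].

**Lemma 10 (Normal Form).** From the input of Lemma 4, one can compute in linear time or in logspace a network $\mathcal N$ with $O(|\varphi|)$ constraints such that

- $\operatorname{val}(\mathcal N)=\#_S(\varphi)$,
- each variable occurs in at most three constraints, and
- $\mathcal N$ has a layout of width at most $w+1$.

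### 4.1 Gadgets Near a Product Table

A *gadget* is a graph with six distinguished, pairwise non-adjacent vertices, its *terminals*. Its *table* maps $\tau\in\{0,1\}^6$ to the number of independent sets that contain exactly the terminals $i$ with $\tau_i=1$. An integer vector $u=(u(0),u(1))$ is *good* if $u(1)<u(0)<2u(1)$.

**Lemma 11 (Realization).** Let $u_1,\dots,u_6$ be good, and let $h\colon\{0,1\}^6\to\mathbb Z$ satisfy $|h|\le3$. Then some gadget has the table
$$F(\tau)=2^{12}\prod_{i=1}^6u_i(\tau_i)+h(\tau).$$
Each of its terminals has exactly one neighbor.

*Proof.* Index rows and columns by $0,1$, and let
$$Q=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad Q^{-1}=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\qquad \mu=(Q^{-1})^{\otimes6}F.$$
The vector $\mu$ is integral. Goodness says that both entries of $Q^{-1}u_i$ are positive integers. The product part of $F$ therefore contributes at least $2^{12}=4096$ to each entry of $\mu$. The absolute row sums of $Q^{-1}$ are at most $3$, so $h$ contributes at most $3^6\cdot3=2187$ in absolute value. Hence $\mu(p)\ge1$ for all $p\in\{0,1\}^6$.

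Take a clique with $\mu(p)$ vertices of *type* $p$ for every $p\ne0$, and with $\mu(0)-1$ vertices of type $0$. Add vertices $y_1,\dots,y_6$. Join $y_i$ to terminal $i$ and to every clique vertex whose type has $p_i=1$.

An independent set contains at most one clique vertex. If we count the empty choice as type $0$, there are exactly $\mu(p)$ choices of each type $p$. Given $p$ and $\tau$, the vertex $y_i$ may be included if and only if $p_i=\tau_i=0$. It thus contributes the factor $Q(\tau_i,p_i)$. The table of the gadget is $Q^{\otimes6}\mu=F$. ∎

### 4.2 Solving #SAT with a Single #2SAT Call

Let $\mathcal N=(g_1,\dots,g_m)$ be the network from Lemma 10.

**Vectors for variables.** Suppose the variable $v$ occurs in $d$ constraints. We assign a good vector $u_{v,j}$ to its occurrence in $g_j$ as follows.

| $d$ | First occurrence | Other occurrences | $\sum_{v\in\{0,1\}}\prod_ju_{v,j}(v)$ |
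|---|---|---|---|
| 1 | $(5,3)$ | | $5+3=2^3$ |
| 2 | $(14,11)$ | $(3,2)$ | $42+22=2^6$ |
| 3 | $(20,19)$ | $(3,2)$ | $180+76=2^8$ |

Let $\lambda_v\in\{3,6,8\}$ be the exponent in the last column.

**Vectors for wires.** A *wire* is a pair of vertices. We order its states as $00,01,10,11$ and define
$$\begin{aligned}\alpha&=(3,2)^{\otimes2}=(9,6,6,4), & \sigma&=(0,1,-1,0),\\ \alpha'&=(14,11)^{\otimes2}=(196,154,154,121), & \sigma'&=(-2,1,0,3).\end{aligned}$$
Direct calculation gives
$$\langle\alpha,\alpha'\rangle=2^{12},\qquad\langle\sigma,\sigma'\rangle=1,\qquad\langle\alpha,\sigma'\rangle=\langle\sigma,\alpha'\rangle=0.\tag{1}$$

**The graph $G$.** Create one vertex for each variable of $\mathcal N$, and create wires $r_1,\dots,r_m$. Put $r_0=r_m$. For a constraint $g_j(x,y)$, attach a gadget whose six terminals are $x$, $y$, and the vertices of $r_{j-1}$ and $r_j$. Its table is $B_j+S_j$, where
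$$\begin{aligned}B_j&=2^{12}\,u_{x,j}(x)\,u_{y,j}(y)\,\alpha'(r_{j-1})\,\alpha(r_j),\\ S_j&=g_j(x,y)\,\sigma'(r_{j-1})\,\sigma(r_j).\end{aligned}$$
Here a symbol denotes both a vertex or wire and its state. The gadget exists by Lemma 11, since $B_j$ is $2^{12}$ times a product of six good vectors and $|S_j|\le3$. Different gadgets share only terminals.

**Proposition 12 (Correctness).** $Z(G)=2^k+\operatorname{val}(\mathcal N)$, where $k=24m+\sum_v\lambda_v$.

*Proof.* We have $Z(G)=\sum\prod_j(B_j+S_j)$, where the sum runs over the states of all variables and wires. Expand the product by choosing $B_j$ or $S_j$ for each $j$.

In each resulting term, the wire $r_j$ occurs only in the factors $j$ and $j+1$, taken cyclically. Summing over $r_j$ yields one of the four inner products in (1). If the term uses both a background and a signal, then the choices at $j$ and $j+1$ differ for some $j$. That wire contributes $0$, so the term vanishes.

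Two terms remain. In $\prod_jS_j$, every wire contributes $1$, which leaves $\operatorname{val}(\mathcal N)$. In $\prod_jB_j$, each gadget contributes $2^{12}$, each wire contributes $2^{12}$, and each variable $v$ contributes $2^{\lambda_v}$. The product of these numbers is $2^k$. ∎

**Example 13.** Let $g_1(x,y)$ be $1$ if $x=y$ and $0$ otherwise, and let $g_2(x,y)=-1$ always. The value of this network is $-2$, and $k=48+6+6$. The graph $G$ has exactly $2^{60}-2$ independent sets.

### 4.3 Reducing to Cubic and Bipartite Formulas

We use the familiar implication cycles of Tovey [15], with attention to parity.

**Lemma 14 (Copying).** Let $\psi$ be a 2CNF in which every clause has two distinct variables. Let $U$ be a set of variables that occur at most three times each and of which no two share a clause. Replacing the variables outside $U$ by implication cycles yields a cubic bipartite 2CNF of size $O(|\psi|)$ with the same number of models.

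*Proof.* Replace a variable $v\notin U$ with $d$ occurrences by a cycle $v^1\to v^2\to\dots\to v^{2d+2}\to v^1$. All copies agree in every model. Color $U$ white, and color each cycle alternately black and white. The $i$th occurrence of $v$ may use $v^{2i-1}$ or $v^{2i}$, so it may take either color. Choose the copies so that each old clause has one variable of each color. Every copy then occurs twice in its cycle and at most once elsewhere. ∎

*Proof of Lemma 4.* For (A), output $\psi_G$ and $k$. The count is correct by Lemma 10 and Proposition 12.

Only finitely many tables occur, so the gadgets come from a fixed finite list. Terminals have degree at most three, and all other vertices have bounded degree. The bounds on size, occurrences, time, and space follow.

For (B), apply Lemma 14 to $\psi_G$, with $U$ the set of terminals. Each gadget still has bounded size. In both cases, Lemma 17 in the appendix bounds the treewidth by $\max\{(w+1)+6,\Delta\}$. ∎

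*Proof of Theorem 3.* For part 1, take $S=\emptyset$ in Lemma 4(A). Since $k$ exceeds the number of variables of $\varphi$, we have $\#(\varphi)<2^k$. Subtracting $2^k$ therefore just deletes the leading bit of $\#(\psi)$.

For part 2, apply the lemma to $\varphi\wedge z$ with a fresh variable $z$ and $S=\{z\}$. This gives $\#(\psi)=2^k-\#(\varphi)$. If $\psi$ has $N$ variables, its dual is a monotone 2DNF with $(2^N-2^k)+\#(\varphi)$ models. ∎

## 5 Implications and Monotone Bipartite Formulas

We now prove Lemma 5. Let $\mathcal N$ be the network from Lemma 10, and write $f=\operatorname{val}(\mathcal N)$. Every bipartite graph below comes with a fixed left and right side.

### 5.1 A Difference of Two Bipartite Counts

The first step is a transfer-matrix version of the parity tracking in [3, 7].

**Lemma 15.** One can compute in logspace bipartite graphs $G_1,G_2$ of size $O(|\varphi|)$ and treewidth at most $\max\{w+7,O(1)\}$ such that $f=Z(G_1)-Z(G_2)$.

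*Proof.* A *binomial* is a difference $\pi-\pi'$ of two products of Boolean variables. The empty product is $1$.

We first rewrite each constraint $g(x,y)$ using binomials and private variables. Introduce $\bar x,\bar y$ and the four factors of $(x-\bar x)^2(y-\bar y)^2$. These force $\bar x=1-x$ and $\bar y=1-y$. For $(a,b)\in\{0,1\}^2$, let $\pi_{ab}$ be the product of two of these variables that indicates $(x,y)=(a,b)$.

- If $g(a,b)=0$, add the factor $1-\pi_{ab}$.
- If $g(a,b)=-1$, add the factor $z-\pi_{ab}$ with a new private variable $z$. Summing over $z$ gives $1-2\pi_{ab}$.

Summing the product of these factors over the private variables returns $g(x,y)$. Thus $f=\sum\prod_{i=1}^nh_i$, where the binomials $h_i=\pi_i-\pi_i'$ are listed constraint by constraint.

Introduce pairs of variables $(e_i,o_i)$ for $0\le i\le n$, and put
$$T_i=(1+\pi_ie_{i-1}e_i)(1+\pi_io_{i-1}o_i)(1+\pi'_ie_{i-1}o_i)(1+\pi'_io_{i-1}e_i).$$
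For fixed values of the other variables, regard $T_i$ as a $4\times4$ matrix. Its rows are indexed by pair $i-1$ and its columns by pair $i$. In the columns $01$ and $10$, it has these entries:

- row $01$ has $1+\pi_i$ and $1+\pi'_i$;
- row $10$ has $1+\pi'_i$ and $1+\pi_i$;
- rows $00$ and $11$ each have two equal entries.

Hence $T_i\sigma=h_i\sigma$ for $\sigma=(0,1,-1,0)$. For $T=T_1\cdots T_n$ it follows that
$$T(01,01)-T(01,10)=\prod_ih_i.\tag{2}$$

Fix pair $0$ to $01$ and pair $n$ to $01$, and drop the factors that thereby become $1$. Summing $T(01,01)$ over the remaining variables gives a sum of products of factors $1+\rho$, where each $\rho$ is a monomial.

Build $G_1$ with a left vertex for each unfixed variable and a right vertex for each factor. Join the right vertex to the variables of its monomial. Let the value $1$ mean that a left vertex is *absent* from the independent set. A right vertex then has exactly $1+\rho$ admissible states, so the sum equals $Z(G_1)$. Define $G_2$ in the same way from $T(01,10)$. By (2), $f=Z(G_1)-Z(G_2)$.

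Each constraint produces $O(1)$ vertices. The pairs $(e_i,o_i)$ between consecutive constraints serve as wires, so Lemma 17 gives the width bound. ∎

### 5.2 Turning the Difference into a Sum

**Lemma 16.** Let $p=|V(G_2)|$ and $q=|E(G_2)|$, and put $H_0=G_1$. One can compute in logspace subgraphs $H_1,\dots,H_q$ of $G_2$ such that
$$\sum_{i=0}^qZ(H_i)=2^p+f.$$

*Proof.* Order the edges of $G_2$, and let $uv$ be the $i$th edge. To obtain $H_i$, keep only the first $i-1$ edges. Then delete $u$, $v$, and their neighbors in the resulting graph.

Adding $u$ and $v$ maps the independent sets of $H_i$ bijectively to the subsets of $V(G_2)$ whose first contained edge is $uv$. Therefore $\sum_{i\ge1}Z(H_i)=2^p-Z(G_2)$. Now add $Z(G_1)$. ∎

From here on, we take vertex-disjoint copies of the $H_i$.

### 5.3 Expressing the Sum by One Formula

*Proof of Lemma 5(C) and (D).* Write each edge of $H_i$ as an implication from its left end to its right end. The assignments to $V(H_i)$ that satisfy these implications correspond to independent sets: take the true left vertices and the false right vertices. Both constant assignments satisfy the implications.

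Add a switch, as in [3], with variables $s_1,\dots,s_q$ and the implications

- $s_{i+1}\to s_i$ for $1\le i<q$;
- $v\to s_i$ for $v\in V(H_i)$ and $i\ge1$;
- $s_{i+1}\to v$ for $v\in V(H_i)$ and $i<q$.

The switch has $q+1$ states. In state $j$, exactly $s_1,\dots,s_j$ are true. This makes all of $H_i$ true for $i<j$ and false for $i>j$, and it puts no further condition on $H_j$. The formula therefore has $\sum_jZ(H_j)=2^p+f$ models.

Its size is $O(|\varphi|^2)$. To get a tree decomposition, add $s_i$ and $s_{i+1}$ (where they exist) to all bags of a decomposition of $H_i$, and link consecutive trees. The width grows by two. This proves (C), and Lemma 14 with $U=\emptyset$ gives (D). ∎

*Proof of Lemma 5(E).* Call an independent set of a bipartite graph *mixed* if it meets both sides. Let $M(H)$ count the mixed sets. If the sides of $H$ have sizes $a$ and $b$, then
$$Z(H)=M(H)+2^a+2^b-1.\tag{3}$$
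The *join* of several bipartite graphs is their disjoint union together with all edges between a left and a right vertex from different graphs. A mixed set of a join lies inside a single part, so $M$ is additive under joins. Let $E(a,b)$ be the edgeless graph with $a$ left and $b$ right vertices. It satisfies $M(E(a,b))=(2^a-1)(2^b-1)$.

Let $a_i,b_i$ be the side sizes of $H_i$. We proceed in three steps.

1. Join the graphs $H_i$, $E(1,a_i)$, $E(1,b_i)$, and $E(1,1)$ for all $i$. By (3) and Lemma 16, the result has $M=2^p+f$. Let $\ell$ be the size of its left side.
2. Put $b=\ell+p+1$, and join the result with $E(p,b-p)$ and $E(1,b-p)$. This adds $2^p(2^{b-p}-1)$, so now $M=2^b+f$. The left side has exactly $b$ vertices. Let $s$ be the size of the right side.
3. Join the result with $E(b+s,b)$, and call the outcome $J$.

The sides of $J$ have sizes $2b+s$ and $b+s$. By (3),
$$Z(J)=2^b+f+(2^{b+s}-1)(2^b-1)+2^{2b+s}+2^{b+s}-1=2^{2b+s+1}+f.$$
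The last join leaves no isolated vertex, so $\psi_J$ is the required formula. All parameters are polynomially bounded vertex counts, so the construction runs in logspace. ∎

## 6 A One-Call Characterization of GapP

*Proof of Theorem 6.* Each of the four classes lies in GapP, because GapP contains #P and FP and is closed under subtraction.

Conversely, let $f\in\mathrm{GapP}$. From $x$ we compute in logspace CNFs $\varphi_1,\varphi_2$ on disjoint variables with $f(x)=\#(\varphi_1)-\#(\varphi_2)$. With a fresh variable $z$, put
$$\varphi=\bigwedge_{c\in\varphi_1}(z\vee c)\wedge\bigwedge_{v\in\operatorname{vars}(\varphi_2)}(z\vee v)\wedge\bigwedge_{c\in\varphi_2}(\neg z\vee c)\wedge\bigwedge_{v\in\operatorname{vars}(\varphi_1)}(\neg z\vee v).$$
This formula has $\#(\varphi_1)$ models with $z$ false and $\#(\varphi_2)$ models with $z$ true. Hence $\#_{\{z\}}(\varphi)=f(x)$.

Lemmas 4 and 5 now give, in any of the five fragments, a formula with $2^k+f(x)$ models. Exchanging $\varphi_1$ and $\varphi_2$ gives one with $2^k-f(x)$ models. If such a formula has $N$ variables and $2^k\pm f(x)$ models, then its dual has $(2^N-2^k)\mp f(x)$ models. ∎

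*Proof of Corollary 7.* By Theorem 6,
$$\mathrm{GapP}\subseteq[2^k-\#\mathrm{MON2SAT}]^{\log}\subseteq[\mathrm{FP}-\#\mathrm{MON2SAT}]^{\log}\subseteq\mathrm{GapP}.$$
The class $[\#\mathrm{MON2SAT}-\#\mathrm{MON2SAT}]^{\log}$ also lies in GapP, so the conjectured containment cannot be strict. ∎

*Proof of Proposition 8.* Under either assumption, $\varphi$ is unsatisfiable exactly when the computed 2DNF $D$ has $2^k$ models. We test this in polynomial time with an argument of Akmal and Williams [1].

Let $D$ have $N$ variables. Ignore its contradictory terms, and choose a maximal family of variable-disjoint terms among the others.

If the family has at most two terms, try all assignments to their at most four variables. Each assignment leaves only terms with at most one literal, so we can compute $\#(D)$ exactly.

Otherwise $\#(D)\ge(1-(3/4)^3)2^N>2^{N-1}$. In this case $\#(D)=2^k$ holds exactly when $k=N$ and the 2CNF $\neg D$ is unsatisfiable. ∎

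## 7 Threshold Problems for 2CNFs

*Proof of Theorem 9.* Membership holds because $\#(\psi)-2^k$ and $\#(\psi)^2-2^N$ are GapP functions. For hardness, Theorem 6 maps $x$ to $(\psi,k)$ with $\#(\psi)-2^k=f(x)$. This preserves both the sign of $f(x)$ and whether it is zero.

For the fixed threshold, write $\psi=\psi_G$ and add disjoint cliques to $G$.

- A triangle multiplies the count by $4$ and adds three variables. With $k$ increased by two, $2k-N$ rises by one.
- A $K_7$ multiplies the count by $8$ and adds seven variables. With $k$ increased by three, $2k-N$ drops by one.

Both operations multiply $\#(\psi)-2^k$ by a positive number and keep the degree bounded. After $|2k-N|$ of them, we have $k=N/2$. ∎

## 8 Related Work

The closest work is [3] with its simplification [4]. We take from [3] the inclusion–exclusion encoding, the idea of following a tree decomposition, and the parity and switch constructions used in Section 5. Curticapean [7] had earlier expressed signed counts of perfect matchings as a difference of two unsigned counts. A recent application of these #2SAT reductions [14] uses either two queries or one query with arithmetic postprocessing.

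Briquel and Koiran [5] and Laakkonen, Meichanetzidis, and van de Wetering [11] gave single-call reductions with more general postprocessing. The latter reach monotone formulas that are planar, cubic, and bipartite at once, but they recover the count by modular arithmetic. We know of no earlier reduction to #2SAT that uses one call and only an additive offset.

Trading signs for a large, easily described positive part has precedents. Turakainen [16] used it to turn automata with real weights into stochastic automata. Hrubeš [10] used it to relate general and monotone arithmetic circuits. The change of basis in Lemma 11 is in the spirit of Valiant's holographic reductions [19]. The padding in Lemma 5(E) is related to Linek's theorem [12] that every positive integer counts the independent sets of some bipartite graph.

Chan and Pak [6] showed that testing two monotone 2CNFs for equal counts is not in the polynomial hierarchy unless the hierarchy collapses. The theorem of [3] makes that problem $\mathrm{C_{=}P}$-complete. Theorem 9 shows that one of the two counts can be a power of two. In contrast, thresholds $\rho2^N$ with a constant rational $\rho$ can be decided in polynomial time [1].

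## 9 Discussion and Outlook

Monotone 2CNFs count everything that general CNFs count, up to an additive power of two:
$$\mathrm{GapP}=[\#\mathrm{MON2SAT}-2^k]^{\log}=[\#\mathrm{MON2DNF}-\mathrm{FL}]^{\log}.$$
Unless $\mathrm{NL}=\mathrm{NP}$, the class #P therefore lies strictly between one #2DNF call and one #2DNF call with an offset.

Two questions remain open. The first is whether one call of linear size suffices for pure implication formulas. Our quadratic bound comes from Lemma 16, which uses one graph per edge.

The second is how small the degree in fragment (A) can be. We did not optimize the gadgets, and their cliques have hundreds of millions of vertices. Degree three would require exact integer tables without large cliques.

## Appendix A: Remaining Proofs for the Main Lemma

### A.1 Proof of the Normal Form (Lemma 10)

**The network.** Introduce a variable $z_c$ for each clause $c$. For each edge $\{x,c\}$ of $I_\varphi$, create a constraint on $(x,z_c)$. It is $0$ if $z_c=1$ and the value of $x$ satisfies $c$, and it is $1$ otherwise. For each clause $c$, multiply one of its constraints by $(-1)^{z_c}$. For each $x\in S$, multiply one of its constraints by $(-1)^x$.

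Fix an assignment to $\operatorname{vars}(\varphi)$. Apart from the signs for $S$, summing over $z_c$ gives $1$ if $c$ is satisfied and $1-1=0$ otherwise. The network therefore has value $\#_S(\varphi)$, and its underlying graph is $I_\varphi$.

**A layout of width at most $w$.** Root the given decomposition. For an edge of $I_\varphi$, consider the topmost node containing each endpoint. The lower of these two nodes contains both endpoints. Attach a new leaf there for the corresponding constraint.

Delete all nodes with no new leaf below them. Split nodes with more than two children, copying their bags, and suppress nodes with one child. The result is still a tree decomposition of width at most $w$. Number the constraints from left to right. The nodes containing a variable $v$ form a connected set that includes the leaves of $v$, so they include $T_v$. Hence the layout has width at most $w$. If no decomposition is given, use any layout.

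**Three occurrences.** Call a node of $T_v$ a *key node* for $v$ if it is a leaf of the layout or if both of its children lie in $T_v$. The top node of $T_v$ is a key node. A variable with $d$ occurrences has $2d-1$ key nodes.

Create a copy $v_t$ for each key node $t$, and use $v_j$ in place of $v$ in the constraint at leaf $j$. For each key node $t$ other than the top one, add the constraint $v_t=v_{t^*}$, where $t^*$ is the nearest key node above $t$. These equalities form a tree on the copies, so the value of the network is unchanged. Each copy occurs at most three times, and the number of constraints grows by a factor of at most five.

To extend the layout, subdivide the edge above $t$ once for each equality $v_t=v_{t^*}$. Attach that equality as the right child of its subdivision node.

Apart from the new leaves, the subtrees of the copies of $v$ lie in the subdivided $T_v$. Two of them meet only at the subdivision node and the leaf of the equality that links them. Each subdivision node belongs to exactly one equality. Its bag thus holds at most one copy of each variable in the old bag at $t$, plus one further copy. Old nodes keep their bag sizes, and new leaves have bags of size two. The width is at most $w+1$.

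**Resources.** Only the ordered list of constraints is output. Traverse the old layout in postorder. On leaving a node $t$, print its constraint if it is a leaf, and then print the equalities $v_t=v_{t^*}$.

Traversals and ancestor tests in rooted trees need only logarithmic space, and so does every step above. For linear time, note that the internal key nodes of $v$ are the lowest common ancestors of its consecutive leaves. After linear preprocessing, each can be found in constant time [9]. One stack pass over their depths then links each key node $t$ to $t^*$. ∎

### A.2 Preserving Structural Parameters

**Lemma 17.** Let a network $g_1,\dots,g_m$ have a layout of width $w'$. Let $G$ be a graph whose vertices are the variables of the network, wires $r_1,\dots,r_m$ of at most two vertices each, and at most $\Delta'$ private vertices per constraint. Put $r_0=r_m$. Let $V_j$ consist of the variables of $g_j$, the wires $r_{j-1}$ and $r_j$, and the private vertices of $g_j$. If every edge of $G$ lies inside some $V_j$, then
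$$\operatorname{tw}(G)\le\max\{w'+6,\Delta'+5\}.$$

*Proof.* Let $P_j$ be the path in the layout from leaf $j$ to leaf $j+1$, taken cyclically. Add the vertices of $r_j$ to every bag on $P_j$.

The leaves below any edge of the layout form a proper interval of $1,\dots,m$. Hence exactly two of the paths use that edge. An internal node has at most three incident edges, and each path through it uses two of them. It therefore lies on at most three paths. A leaf lies on two. Every bag thus grows by at most six vertices.

The bag at leaf $j$ now contains all non-private vertices of $V_j$. Attach $V_j$ to it as a new bag, which has size at most $\Delta'+6$. Every edge of $G$ is covered, and the bags containing any given vertex are connected. ∎
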